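\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\covol}{covol}

\title[Weighted restriction for lattice weights]{Weighted restriction to the sphere for anisotropic lattice weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iosevich and Zhang found lattice weights, depending on a parameter $0\le\beta\le\frac12$, for which the $L^2$ extension operator of the sphere is much smaller than that of the paraboloid. Their estimate holds for $\beta\le\frac1{28}$ in the plane and for $\beta\le c/d^2$ in $\R^d$. We prove it for $\beta\le\frac5{33}$ in every dimension, and for $\beta<\frac16$, with no $\e$-loss, at a set of scales of density one. For $d\ge5$ we find the sharp exponent for every $\beta$, and the estimate holds exactly when $\beta\le\frac13$. In every dimension, the two surfaces differ by a power for all $0<\beta<\frac12$.
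\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns \emph{weighted restriction estimates} with weights built from lattices. Let $\Sigma\subset\R^d$ be the unit sphere $S^{d-1}$ or the truncated paraboloid $P^{d-1}=\{(\xi,|\xi|^2):|\xi|\le1\}$, with surface measure $\dd\sigma$, and let
$$E_\Sigma f(x)=\int_\Sigma f(\xi)\exp(2\pi \mathrm{i}\,x\cdot\xi)\,\dd\sigma(\xi).$$
Given a finite set $X\subset\R^d$, one asks for the norm of $E_\Sigma$ from $L^2(\dd\sigma)$ to $l^2(X)$.

Arguments that use only curvature cannot tell the two surfaces apart. Iosevich and Zhang \cite{IZ} showed that the two norms can nevertheless be very different. For $R>1$ and $0\le\beta\le\frac12$, put
$$X_d=\big((R^\beta\Z)^{d-1}\times R^{2\beta}\Z\big)\cap[-R,R]^d,\qquad M_d=\|E_{S^{d-1}}\|_{L^2(\dd\sigma)\to l^2(X_d)}.$$
An example of Barcel\'o, Bennett, Carbery, Ruiz and Vilela \cite{BBCRV}, as recorded in \cite{IZ}, gives
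\begin{equation}\label{para}
\|E_{P^{d-1}}\|_{L^2(\dd\sigma)\to l^2(X_d)}\gtrsim R^{\frac12-\beta}\qquad(0<\beta<\tfrac12).
\end{equation}
The main theorem of \cite{IZ} is the estimate
\begin{equation}\label{main}
M_d\lesssim_\e R^{\frac12-\frac32\beta+\e}
\end{equation}
for $d=2$ and $\beta\le\frac1{28}$. In higher dimensions it is obtained there for $\beta\le c/d^2$. We know of no later improvement of these ranges. Simple examples show how far one can hope to go.

\begin{proposition}\label{lower}
Let $0\le\beta\le\frac12$. Then $M_d\gtrsim1$ and
$$M_2\gtrsim R^{\frac12-\frac32\beta}+R^{\frac14-\frac12\beta}.$$
If $d\ge3$ and $R^\beta$ is an odd integer, then $M_d\gtrsim R^{\frac12-\frac32\beta}$.
\end{proposition}

Thus the exponent in \eqref{main} cannot be lowered. Moreover, \eqref{main} is false for $\beta>\frac14$ when $d=2$, and for $\beta>\frac13$ in every dimension.

\subsection{Main results} Our first theorem enlarges the planar range by a factor of more than four, and makes the range independent of $d$.

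\begin{theorem}\label{allR}
For every $d\ge2$, the estimate \eqref{main} holds when $0\le\beta\le\frac5{33}$.
\end{theorem}

At most scales the range is larger and the loss $R^\e$ disappears.

\begin{theorem}\label{mostR}
Let $d\ge2$, $0<\beta<\frac16$ and $\nu=\frac13(1-6\beta)$. Suppose that
\begin{equation}\label{dioph}
\|qR^{2\beta}\|_\T\ge R^{-2\beta-2\nu}\quad\text{for all integers }1\le q\le R^{2\beta+\nu}.
\end{equation}
Then $M_d\lesssim_\beta R^{\frac12-\frac32\beta}$. The set of $R\in[T,2T]$ for which \eqref{dioph} fails has measure $O_\beta(T^{1-\nu})$.
\end{theorem}

Next, the distinction between the two surfaces persists for all $0<\beta<\frac12$.

\begin{theorem}\label{distinction}
For every $d\ge2$ and $0\le\beta\le\frac12$,
$$M_d\lesssim_\e R^\e\big(R^{\frac14-\frac12\beta}+R^{\frac12-\frac{15}{14}\beta}\big).$$
\end{theorem}

For $0<\beta<\frac12$ this is smaller than \eqref{para} by a power of $R$. By Proposition \ref{lower}, it is sharp up to $R^\e$ when $d=2$ and $\beta\ge\frac7{16}$.

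In five and more dimensions we determine the exponent completely.

\begin{theorem}\label{highd}
For every $d\ge5$ and $0\le\beta\le\frac12$,
$$M_d\lesssim_\e R^\e\big(1+R^{\frac12-\frac32\beta}\big).$$
The exponent is sharp for every $\beta$. In particular, \eqref{main} holds if and only if $\beta\le\frac13$.
\end{theorem}

For $d\le4$ we do not reach the limits set by Proposition \ref{lower}. See \S\ref{further}.

\subsection{Summary of our approach} As in \cite{IZ}, Poisson summation turns $M_d$ into a count of lattice points in a thin shell with arbitrary center. In the plane, the proof in \cite{IZ} places all these points on one conic and applies a theorem of Heath-Brown \cite{HB}. The determinant formed from $1,x,y,x^2,y^2$ supplies a conic as long as $\beta<\frac19$.

We use auxiliary polynomials of large degree instead, and these exist for all $\beta<\frac16$. The price is that the points now lie on a curve $F=0$ of unknown degree, where no divisor bound is available. If this curve contains many of the points, then $F$ is very small on the annulus. Under \eqref{dioph} this is impossible. In general, we extract an integer polynomial $G$ of degree at most two from the leading terms of $F$, and show that either $G$ varies by less than one on our points, or the Jacobian of $G$ and $F$ vanishes on them. Either way $G$ takes boundedly many values, and we are back to conics.

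For $d\ge5$ we use Weyl sums. One coefficient of our quadratic form tends to zero with $R$. The main point is that the Weyl sum in that variable is rarely large at the same time as the others.

\subsection{Earlier work on lattice counting} Auxiliary curves of large degree go back to Bombieri and Pila \cite{BP}, and Huxley \cite{Hu} used them for points close to a curve. Exploiting high powers of a small polynomial is familiar from Faltings--W\"ustholz \cite{FW} and Coppersmith \cite{Co}. That a curve with many points has small height is used in \cite{EV,Wa}.

The closest work is that of Chen, Xi and Yang \cite{CXY} on convex graphs. Our Lemma \ref{small} is the analogue for an annulus of their coefficient-packing estimate \cite[Lemma 4.1]{CXY}, and its proof follows the same lines. The weighted basis of \S\ref{normsec} and the Jacobian argument of \S\ref{endsec} are what we add.

Theorem \ref{distinction} needs only van der Corput's method; see \cite{HS} for related bounds. The use of Weyl sums for thin shells follows the tradition of \cite{Go,GM}.

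\section*{Notations}

We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. Constants may depend on $d$ and on $\e>0$, whose value may change from line to line in the final exponents. The $\delta$-neighborhood of a set is $\cN_\delta(\cdot)$, the distance from $t$ to $\Z$ is $\|t\|_\T$, and $\ee(t)=\exp(2\pi\mathrm{i}t)$. Throughout, $r=R^\beta$, and we assume as we may that $R$ is large.

\section{Proof of Theorems \ref{allR} and \ref{mostR}}

Let $r_1,r_2\ge1$, $a,b\in\R$, $|\tau|\le2$ and $0<\rho\le1$. Put
$$V=r_1r_2,\qquad \xi_1=\frac{x-a}{r_1},\qquad \xi_2=\frac{y-b}{r_2},$$
\begin{equation}\label{defS}
S=\{(x,y)\in\Z^2:|\xi_1^2+\xi_2^2-\tau|\le\rho\}.
\end{equation}
Both theorems rest on the following lemma, which is uniform in $a,b,\tau$.

\begin{lemma}\label{counting}
\emph{(i)} If $\rho\le V^{-11/5}$, then $|S|\lesssim_\e V^\e$.

\emph{(ii)} If $r_1=r$, $r_2=r^2$ and $\rho=R^{-1}$, with $\beta$ and $R$ as in Theorem \ref{mostR}, then $|S|\lesssim_\beta1$.
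\end{lemma}

\subsection{Reduction to counting} Let $L=(r\Z)^{d-1}\times r^2\Z$, and let $N_d$ be the largest number of points of the dual lattice $L^*$ in a translate of $\cN_{1/R}(S^{d-1})$. The next relation is from \cite{IZ}. We include a proof for completeness.

\begin{lemma}\label{poisson}
$M_d^2\sim R\,r^{-d-1}N_d$.
\end{lemma}

\begin{proof}
For a Schwartz function $\phi$, Poisson summation gives
\begin{multline*}
\sum_{x\in L}\phi(x/R)|E_{S^{d-1}}f(x)|^2\\
=\frac{R^d}{r^{d+1}}\iint f(\xi)\overline{f(\xi')}\sum_{m\in L^*}\hat\phi\big(R(m-\xi+\xi')\big)\,\dd\sigma(\xi)\,\dd\sigma(\xi').
\end{multline*}
First take $\phi\ge1_{[-1,1]^d}$ with $\hat\phi$ supported in the unit ball. The absolute value of the inner sum has integral $O(R^{1-d}N_d)$ in either variable, so Schur's test gives the upper bound.

Next take $0\le\phi\le1_{[-1,1]^d}$ with $\hat\phi\ge0$ everywhere and $\hat\phi\gtrsim1$ on the ball of radius $4$. Choose a translate of $L^*$ with $N_d$ points in $\cN_{1/R}(S^{d-1})$. Let $f$ be the sum of the indicator functions of the $\frac1R$-caps centered at their radial projections. These caps have bounded overlap, so $\|f\|_2^2\sim N_dR^{1-d}$. The right side above is $\gtrsim R^dr^{-d-1}(N_dR^{1-d})^2$, which gives the lower bound.
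\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Taking $f=1$ and $x=0$ gives $M_d\gtrsim1$. Clearly $N_2\ge1$. Also $N_2\gtrsim r^2R^{-1/2}$, because the segment $\{1\}\times[0,R^{-1/2}]$ lies in $\cN_{1/R}(S^1)$. If $r$ is an odd integer, then $L^*\supset r^{-1}\Z^d$, and for $d\ge3$ the number $r^2$ has $\gtrsim r^{d-2}$ representations as a sum of $d$ squares (see \cite{Gr}). Now apply Lemma \ref{poisson}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{allR} and \ref{mostR} assuming Lemma \ref{counting}]
On $\cN_{1/R}(S^{d-1})$ we have $\big||\xi|^2-1\big|\le3/R$. There are $O(r^{d-2})$ choices for the first $d-2$ coordinates of a point counted by $N_d$. Once these are fixed, the last two are counted by three sets of the form \eqref{defS}. Hence
\begin{equation}\label{slice}
M_d^2\lesssim R\,r^{-3}\sup_{a,b,\tau}|S|,\qquad\text{where }r_1=r,\ r_2=r^2,\ \rho=R^{-1}.
\end{equation}
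Here $V=R^{3\beta}$, so $\rho\le V^{-11/5}$ when $\beta\le\frac5{33}$. Both estimates follow.

Finally, each $q\lesssim T^{2\beta+\nu}$ violates \eqref{dioph} for a proportion $O(T^{-2\beta-2\nu})$ of the $R\in[T,2T]$. Summing over $q$ gives the bound on the exceptional set.
\end{proof}

\subsection{A norm on polynomials}\label{normsec}
We now prove Lemma \ref{counting}. We may assume that $r_1\le r_2$, that $0\le a,b<1$ and that $V$ is large. In part (i), fix $0<\e<\frac1{10}$ and cover $S$ by $O(V^\e)$ sets of the same form with $\rho=V^{-11/5-\e}$ and $|\tau|\le3$. In both parts we then have
$$\rho=V^{-2-\kappa}$$
for a fixed $\kappa>0$. In (i), $\kappa=\frac15+\e$, and in (ii), $V^\kappa=R^{3\nu}$. For the rest of this section, constants may depend on $\kappa$ and on the degrees of the polynomials involved.

Put $\zeta=(\xi_1^2+\xi_2^2-\tau)/\rho$. For integers $p,q$ we have
\begin{equation}\label{identity}
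p(x-a)^2+q(y-b)^2-qr_2^2\tau=qr_2^2\rho\,\zeta+(pr_1^2-qr_2^2)\,\xi_1^2 .
\end{equation}
The vectors $(qr_2^2\rho,\ pr_1^2-qr_2^2)$ form a lattice in $\R^2$ of covolume $V^{-\kappa}$. Take a reduced basis, coming from a basis $(p,q),(p',q')$ of $\Z^2$. Its lengths $\omega_1\le\omega_2$ satisfy
\begin{equation}\label{minima}
V^{-\kappa}\le\omega_1\omega_2\le2V^{-\kappa}.
\end{equation}
In particular $\omega_1<1$. This forces $pq>0$, and we take $p,q\ge1$. Since $\omega_1\ge qr_2^2\rho$, we get
\begin{equation}\label{sizes}
\omega_2\le2r_1^2\le2r_2^2,\qquad p,q\le V^{O(1)}.
\end{equation}
Set
$$z=px^2+qy^2,\qquad v=p'x^2+q'y^2,$$
and let $\tilde z,\tilde v$ be the polynomials \eqref{identity} for $(p,q)$ and $(p',q')$. They differ from $z,v$ by real polynomials of degree at most one.

Since $\Z[z,v]=\Z[x^2,y^2]$, the monomials
$$z^kv^jx^iy^l\qquad(k,j\ge0,\quad i,l\in\{0,1\})$$
form a $\Z$-basis of $\Z[x,y]$. Give such a monomial the \emph{weight} $k+2j+i+l$. Let $\cP_n$ be the real span of those of weight at most $n$, and let $\Lambda_n=\cP_n\cap\Z[x,y]$. The weight of a polynomial is the least $n$ for which it lies in $\cP_n$.

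There are $2n+1$ monomials of weight $n$, so $\dim\cP_n=(n+1)^2$. Write $w=\sqrt q\,y+\sqrt{-p}\,x$, so that $z=w\bar w$. Every element of $\cP_n$ has degree at most $n$ in each of $w$ and $\bar w$. By comparing dimensions, the weight of a real polynomial equals its degree in $w$. Hence \emph{weights add under multiplication}.

Define a Euclidean norm $\|\cdot\|$ on $\R[x,y]$ by declaring the polynomials
\begin{equation}\label{onb}
(\tilde z/\omega_1)^k(\tilde v/\omega_2)^j\xi_1^i\xi_2^l\qquad(k,j\ge0,\quad i,l\in\{0,1\})
\end{equation}
to be orthonormal. Those with $k+2j+i+l\le n$ form a basis of $\cP_n$. Ordered by the usual degree, the monomials are expressed in this basis by a triangular matrix with diagonal entries $\omega_1^k\omega_2^jr_1^ir_2^l$.

Let $\Delta_n$ be the covolume of $\Lambda_n$. For each $k<n$ there are two monomials of weight $n$ containing exactly $k$ factors $z$, and their diagonal entries have product $\omega_1^{2k}\omega_2^{n-k-1}V$. The remaining monomial is $z^n$. Therefore $\Delta_0=1$ and
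\begin{equation}\label{covol}
\frac{\Delta_n}{\Delta_{n-1}}=\theta^{n^2}\big(V\omega_2^{-1/2}\big)^n,\qquad\text{where }\theta=\omega_1\omega_2^{1/2}.
\end{equation}
By \eqref{minima}, $\theta\lesssim V^{-\kappa/2}$ and $V\omega_2^{-1/2}\le V^{O(1)}$.

Write $\{G,F\}=G_xF_y-G_yF_x$ for the Jacobian.

\begin{lemma}\label{norm}
For real polynomials $F,G$ of bounded degree:

\emph{(a)} $|F|\lesssim\|F\|$ on $S$;

\emph{(b)} $\|FG\|\sim\|F\|\,\|G\|$;

\emph{(c)} $\|\{G,F\}\|\lesssim V^{1+\kappa}\|G\|\,\|F\|$.
\end{lemma}

\begin{proof}
By \eqref{identity} and \eqref{minima}, the pair $(\tilde z/\omega_1,\tilde v/\omega_2)$ is obtained from $(\zeta,\xi_1^2)$ by a matrix with unit rows and determinant at least $\frac12$ in absolute value. So in bounded degree, $\|\cdot\|$ is equivalent to the coefficient norm in the basis $\zeta^k\xi_1^m\xi_2^l$, $l\in\{0,1\}$. On $S$ we have $|\zeta|\le1$ and $|\xi_1|,|\xi_2|\le2$, which proves (a).

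In this basis, multiplication is that of the ring
$$\R[\xi_1,\xi_2,\zeta]/(\xi_1^2+\xi_2^2-\tau-\rho\zeta).$$
This ring is a domain for every $(\tau,\rho)\in[-3,3]\times[0,1]$. That includes $\rho=0$, because $\xi_1^2+\xi_2^2-\tau$ is irreducible over $\R$. The norm of the product of two unit vectors is thus a continuous positive function of these vectors and of $(\tau,\rho)$. Compactness gives (b).

Finally, (c) follows from the Leibniz rule and
$$\{\xi_1,\xi_2\}=V^{-1},\qquad\{\xi_1,\zeta\}=2V^{1+\kappa}\xi_2,\qquad\{\zeta,\xi_2\}=2V^{1+\kappa}\xi_1.\qedhere$$
\end{proof}

\subsection{The auxiliary curve}
By \eqref{covol}, there is $D=D(\kappa)$ with $\Delta_D\le V^{-1}$. Minkowski's theorem gives a nonzero element of $\Lambda_D$ of norm $O(V^{-1/(D+1)^2})$. Its values on $S$ are integers, so they vanish by Lemma \ref{norm}(a).

It therefore suffices to count the zeros in $S$ of each of the boundedly many irreducible factors of this polynomial. Let $F\in\Z[x,y]$ be such a factor, primitive and irreducible over $\Q$, of weight $e$ with $1\le e\le D$.

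\begin{lemma}\label{small}
For every $\eta>0$ there is $C=C(\eta,\kappa)\ge4D^2$ such that, if $F$ has more than $C$ zeros in $S$, then
$$\|F\|\lesssim_\eta V^\eta\theta^e.$$
\end{lemma}

\begin{proof}
Take $n\ge2D$ large and $C=4Dn$. Elements of $\cP_n$ have degree at most $2n$. By B\'ezout's theorem, an element of $\Lambda_n$ that vanishes at all zeros of $F$ in $S$ is divisible by $F$. Evaluation at these zeros is a linear map defined over $\Q$, so its kernel on $\cP_n$ is $F\cP_{n-e}$. Put $m=(n+1)^2-(n-e+1)^2$. We can choose $m$ of the zeros so that the evaluation map $\cP_n\to\R^m$ still has this kernel.

By Gauss's lemma, $\Lambda_n\cap F\cP_{n-e}=F\Lambda_{n-e}$. So the projection of $\Lambda_n$ to the orthogonal complement of the kernel is a lattice of covolume $\Delta_n/\covol(F\Lambda_{n-e})$. Evaluation maps it injectively into $\Z^m$, and has operator norm $O_n(1)$ by Lemma \ref{norm}(a). Hence this covolume is $\gtrsim_n1$. Using Lemma \ref{norm}(b), we obtain
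$$\Delta_n\gtrsim_n\covol(F\Lambda_{n-e})\gtrsim_n\|F\|^{(n-e+1)^2}\Delta_{n-e}.$$
On the other hand, \eqref{covol} and $\theta<1$ give
$$\Delta_n/\Delta_{n-e}\le\theta^{e(n-e+1)^2}V^{O(n)},$$
where the constant in the exponent depends only on $\kappa$. Thus $\|F\|\lesssim_n\theta^eV^{O(1/n)}$, and we choose $n$ large in terms of $\eta$.
\end{proof}

Assume from now on that $F$ has more than $C$ zeros in $S$, with a small $\eta=\eta(\kappa)$ to be chosen. We compare the leading terms of $F$ in our two bases.

Both $x^2$ and $y^2$ are multiples of $v$ modulo $\cP_1$. So the classes of the monomials $v^jx^iy^l$ span a subring $A$ of the graded ring $\bigoplus_n\cP_n/\cP_{n-1}$, and this graded ring is the polynomial ring $A[z]$. The classes of $\tilde v$, $x-a$, $y-b$ are $v$, $x$, $y$. The class of $\tilde z$ is $z+\ell$, where $\ell=-2pax-2qby$. Expanding $F$ in both bases, we get
\begin{equation}\label{top}
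\sum_{m=0}^eF_mz^m=\sum_{m=0}^e\tilde F_m(z+\ell)^m\qquad\text{in }A[z].
\end{equation}
Here $F_m$ and $\tilde F_m$ are combinations of the monomials $v^jx^iy^l$ of weight $e-m$. The coefficients of $F_m$ are integers. By \eqref{onb}, the coefficient of $v^jx^iy^l$ in $\tilde F_m$ has absolute value at most
\begin{equation}\label{coeff}
\|F\|\,\omega_1^{-m}\omega_2^{-j}r_1^{-i}r_2^{-l}.
\end{equation}

Let $k$ be the largest index with $F_k\ne0$. Then $F_k=\tilde F_k$ by \eqref{top}, so \eqref{coeff} and \eqref{sizes} give $1\lesssim\|F\|\omega_1^{-k}\omega_2^{-(e-k)/2}$. With Lemma \ref{small} this becomes
\begin{equation}\label{key}
1\lesssim V^\eta\,\omega_1^{e-k}\omega_2^{k/2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{counting}(ii)]
The shortest vector of our planar lattice is
$$\big(qR^{-2\beta-3\nu},\ R^{2\beta}(p-qR^{2\beta})\big),\qquad q\ge1.$$
By \eqref{dioph}, its length $\omega_1$ is at least $R^{-2\nu}$. Then \eqref{minima} gives $\omega_1\le\omega_2\le2R^{-\nu}$. This contradicts \eqref{key} when $\eta$ is small. So every factor has at most $C$ zeros in $S$.
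\end{proof}

\subsection{Returning to conics}\label{endsec}

\begin{proof}[Proof of Lemma \ref{counting}(i)]
Recall that $\kappa=\frac15+\e$, and take $\eta=\e/(10D)$.

\medskip
\noindent\textbf{Claim.} \emph{There is a nonzero polynomial $G=m_0z+m_1x+m_2y$, with integers $|m_i|\le V^{O(1)}$, such that either $\|G-c\|\lesssim V^{-\eta}$ for some real $c$, or $\|\{G,F\}\|\lesssim V^{-\eta}$.}
\medskip

To prove the Claim, write $\omega_2=V^t$. By \eqref{minima},
$$t\ge-\kappa/2,\qquad\omega_1\sim V^{-\kappa-t},\qquad\|F\|\lesssim V^{\eta-e\kappa-et/2}.$$
For large $V$, \eqref{key} gives
\begin{equation}\label{keylog}
(e-k)(\kappa+t)\le kt/2+2\eta.
\end{equation}

Suppose first that $k\ge e-1$. The coefficient $F_e$ is an integer and $F_{e-1}$ is an integer linear form. Set
$$G=eF_ez+F_{e-1}\neq0.$$
By \eqref{top}, $F_e=\tilde F_e$ and $F_{e-1}=eF_e\ell+\tilde F_{e-1}$. Hence
$$G=e\tilde F_e\tilde z+\tilde F_{e-1}(x-a,y-b)+c$$
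for a real constant $c$. By \eqref{coeff} and \eqref{sizes}, the coefficients of $G$ are at most $V^{O(1)}$, and $\|G-c\|\lesssim\|F\|\omega_1^{1-e}$. Together with Lemma \ref{norm}(c), this gives
$$\|G-c\|\lesssim V^{E_1+\eta},\qquad\|\{G,F\}\|\lesssim V^{E_2+2\eta},$$
where
$$E_1=-\kappa+\tfrac{e-2}2\,t,\qquad E_2=1-e\kappa-t.$$
We now distinguish three cases.

\emph{Case 1: $t\le0$.} Since $\kappa+t\ge\kappa/2$, \eqref{keylog} forces $k=e$. Also $E_1\le-\kappa-t\le-\kappa/2$, so the first alternative holds.

\emph{Case 2: $t>0$ and $k\ge e-1$.} If $e\le2$, then $E_1\le-\kappa$. If $e\ge3$, then
$$E_1+\frac{e-2}2E_2=-\kappa+\frac{e-2}2(1-e\kappa)\le-\frac{(e-3)(e-4)}{10}-\e\le-\e,$$
because $e$ is an integer. So $\min(E_1,E_2)\le-2\e/D$, and one of the alternatives holds.

\emph{Case 3: $t>0$ and $k\le e-2$.} Now \eqref{keylog} gives $(e-6)t/2\ge2\kappa-2\eta>0$. Thus $e\ge7$ and $et/2\ge2\kappa-2\eta$. Take $G=x$. Since $\|x-a\|=r_1\le V^{1/2}$, Lemma \ref{norm}(c) gives
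$$\|\{G,F\}\|\lesssim V^{1+\kappa}V^{1/2}V^{\eta-e\kappa-et/2}\le V^{\frac32-8\kappa+3\eta}\le V^{-\frac1{10}+3\eta}.$$
This proves the Claim.

\medskip

Next, $G$ takes $O(1)$ values at the zeros of $F$ in $S$. In the first alternative, the values of $G$ on $S$ are integers within $O(V^{-\eta})$ of $c$, so they are all equal. In the second, the integer polynomial $\{G,F\}$ vanishes on $S$. It has degree at most $2D$, so it is divisible by $F$, by B\'ezout's theorem. Then $G$ has zero derivative along the smooth part of the complex curve $F=0$. Hence $G$ is constant on each of the boundedly many components of this curve.

It remains to count the points of $S$ with $G=n$, where $|n|\le V^{O(1)}$.

If $m_0=0$, they lie on a line. In the coordinates $(\xi_1,\xi_2)$, a line meets the annulus in at most two segments of length $O(\rho^{1/2})=O(V^{-1})$. The points of $S$ are $V^{-1}$-separated, so there are $O(1)$ of them on the line.

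If $m_0\ne0$, completing squares gives
$$\big(q(2m_0px+m_1)\big)^2+pq\,(2m_0qy+m_2)^2=N$$
for a fixed integer $|N|\le V^{O(1)}$. There is at most one solution if $N\le0$. Otherwise each solution gives a different algebraic integer of norm $N$ in $\Q(\sqrt{-pq})$. This field has at most six units, and its number of ideals of norm $N$ is at most the number of divisors of $N$. So there are $O_\e(V^\e)$ solutions.
\end{proof}

\begin{remark}
The same proof shows that for any lattice $r_1\Z\times r_2\Z$ with $r_1,r_2\ge1$ and covolume $V\le R^{5/11}$, the weighted norm of $E_{S^1}$ is $O_\e(R^\e(R/V)^{1/2})$. The exponent $\frac5{11}$ cannot be replaced by any number larger than $\frac12$, as the choice $r_1=1$ and the segment in the proof of Proposition \ref{lower} show.
\end{remark}

\section{Proof of Theorem \ref{distinction}}

By \eqref{slice}, it suffices to prove the following.

\begin{lemma}
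Let $r_1=r$, $r_2=r^2$ and $\rho=R^{-1}\le r^{-2}$. Then
$$|S|\lesssim\big(r^2\rho^{1/2}+r^{6/7}\big)\log^2R.$$
\end{lemma}

\begin{proof}
We use van der Corput's third derivative test \cite[Theorem 5.11]{Ti}. It says that if $f$ is $C^3$ on an interval $I$ with $1\le|I|\lesssim H$, and $|f'''|\sim\lambda$ there, then
$$\Big|\sum_{x\in I\cap\Z}\ee(f(x))\Big|\lesssim H\lambda^{1/6}+H^{1/2}\lambda^{-1/6}.$$
We apply this to the multiples $hf$ with $1\le h\le K$, and majorize by a Fej\'er kernel. For $K\ge1$ this gives
\begin{equation}\label{vdc}
\big|\{x\in I\cap\Z:\|f(x)\|_\T\le K^{-1}\}\big|\lesssim\frac HK+H(K\lambda)^{1/6}+H^{1/2}\lambda^{-1/6}.
\end{equation}

A single value of $x$ accounts for $O(1+r^2\rho^{1/2})$ points of $S$. So we may discard the $O(1)$ values with $|\xi_1|\le1/r$ or $|\tau-\xi_1^2|\le4\rho$. The remaining values of $x$ lie in $O(\log^2R)$ intervals $I$, on each of which
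$$|\xi_1|\sim u,\qquad\tau-\xi_1^2\sim s^2$$
for some $u,s\lesssim1$. We may again discard the intervals with $|I|<1$.

Put $T=\max(u,s)$. Then $\tau\sim T^2$ and $|I|\lesssim H:=rus^2T^{-2}$. The points of $S$ over $I$ satisfy $|y-f(x)|\le\delta$, where
$$f(x)=b\pm r^2(\tau-\xi_1^2)^{1/2},\qquad\delta\sim r^2\rho/s.$$
Moreover,
$$|f'''|=3r^{-1}\tau|\xi_1|(\tau-\xi_1^2)^{-5/2}\sim\lambda:=r^{-1}T^2us^{-5}.$$
Since $u,s\le T\lesssim1$, we have
$$H\lesssim r,\quad H\delta\lesssim r^3\rho\le r^2\rho^{1/2},\quad H\lambda^{1/6}\lesssim r^{5/6},\quad H^{1/2}\lambda^{-1/6}\lesssim r^{2/3}.$$
If $\delta\ge1$, there are $O(H\delta)$ points over $I$. Otherwise, \eqref{vdc} with $K=\min(\delta^{-1},r^{1/7})$ bounds their number by $O(H\delta+r^{6/7})$.
\end{proof}

\section{Higher dimensional results}

Theorem \ref{highd} follows from a count in five variables. Here $r\ge2$ is any real number.

\begin{lemma}\label{five}
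Let $a\in\R^4$ and $b,\lambda\in\R$. The number of $(x,y)\in\Z^4\times\Z$ with $|x-a|\le2r$, $|y-b|\le2r^2$ and
$$\Big||x-a|^2+\frac{(y-b)^2}{r^2}-\lambda\Big|\le\frac1r$$
is $O_\e(r^{3+\e})$, uniformly in $a,b,\lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{highd} assuming Lemma \ref{five}]
If $r<2$, then $N_d\lesssim1$. Otherwise, fix the first $d-5$ coordinates of a point counted by $N_d$, in $O(r^{d-5})$ ways. In the other five coordinates, the quadratic polynomial of Lemma \ref{five} is confined to an interval of length $6r^2/R$. We cover this by $O(1+r^3/R)$ intervals of length $1/r$ and obtain
$$N_d\lesssim_\e r^{d-2+\e}(1+r^3/R).$$
Lemma \ref{poisson} now gives $M_d^2\lesssim_\e R^\e(1+Rr^{-3})$. Sharpness is Proposition \ref{lower}.
\end{proof}

We need Weyl's inequality in the following standard form. For $H\ge1$ and $\alpha\in\R$, put
$$\mu_H(\alpha)=\min_{q\ge1}\max\big(q/H,\ H\|2q\alpha\|_\T\big).$$
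By Dirichlet's theorem, $1/H\le\mu_H(\alpha)\le1$. For an interval $I$ of length at most $4H$ and any real $\gamma$,
\begin{equation}\label{weyl}
\Big|\sum_{n\in I\cap\Z}\ee(\alpha n^2+\gamma n)\Big|^2\lesssim\sum_{|h|\le4H}\min\big(H,\|2h\alpha\|_\T^{-1}\big)\lesssim\frac{H\log(2H)}{\mu_H(\alpha)}.
\end{equation}
The first step is Weyl differencing. For the second, consider the lattice of points $(h/H,\,H(2h\alpha-n))$ with $h,n\in\Z$. It has covolume one, and its shortest vector has sup norm $\mu_H(\alpha)$. So it has $O(1/\mu_H(\alpha))$ points in any unit square. Each range $j\le H\|2h\alpha\|_\T<j+1$ therefore contains $O(1/\mu_H(\alpha))$ of the $h$, and we sum over $0\le j\le H$.

\begin{proof}[Proof of Lemma \ref{five}]
Majorize $1_{[-1,1]}$ by a nonnegative function whose Fourier transform is supported in $[-1,1]$. This bounds the count by a constant times
$$\frac1r\int_{-r}^r\prod_{j=1}^4\Big|\sum_{|x_j-a_j|\le2r}\ee\big(t(x_j-a_j)^2\big)\Big|\cdot\Big|\sum_{|y-b|\le2r^2}\ee\Big(\frac{t(y-b)^2}{r^2}\Big)\Big|\,\dd t.$$
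Put $m_1(t)=\mu_r(t)$ and $m_2(t)=\mu_{r^2}(t/r^2)$. By \eqref{weyl}, the integrand is $O_\e(r^{3+\e}m_1^{-2}m_2^{-1/2})$. So it suffices to show that
\begin{equation}\label{integral}
\int_{-r}^rm_1(t)^{-2}m_2(t)^{-1/2}\,\dd t\lesssim_\e r^{1+\e}.
\end{equation}

Let $r^{-1}\le A\le1$ and $r^{-2}\le B\le1$. If $m_1(t)\le A$ and $m_2(t)\le B$, there are integers $q_1,q_2,n_1,n_2$ with
\begin{align}
1\le q_1&\le Ar,&|2q_1t-n_1|&\le A/r,\label{arc1}\\
1\le q_2&\le Br^2,&|2q_2t-n_2r^2|&\le B.\label{arc2}
\end{align}

By \eqref{arc1}, the set of $|t|\le1$ with $m_1(t)\le A$ has measure $O(A^2)$. Since $m_2\ge r^{-2}$, summing over dyadic $A$ shows that $|t|\le1$ contributes $O(r\log r)$ to \eqref{integral}.

For the remaining $t$, we claim that
\begin{equation}\label{joint}
\big|\{t:1\le|t|\le r,\ m_1(t)\le A,\ m_2(t)\le B\}\big|\lesssim_\e r^{1+\e}A^2B.
\end{equation}
Summing \eqref{joint} over dyadic $A$ and $B$ gives \eqref{integral}.

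To prove the claim, note that $|t|\ge1$ forces $n_1\ne0$ and $n_2\ne0$, while $|t|\le r$ gives $|n_2|\le3q_2/r$. Eliminating $t$ from \eqref{arc1} and \eqref{arc2}, we find
\begin{equation}\label{elim}
|q_2n_1-q_1n_2r^2|\le q_2A/r+q_1B\le2ABr.
\end{equation}
Restrict to dyadic ranges $q_1\sim Q_1$ and $q_2\sim Q_2$. There are $O(Q_1Q_2/r)$ pairs $(q_1,n_2)$. For each pair, \eqref{elim} leaves $O(1+ABr)$ values for the nonzero integer $q_2n_1$. Each value has $O_\e(r^\e)$ factorizations. Finally, $(q_1,n_1)$ confines $t$ to an interval of length $O(A/(Q_1r))$. The total measure is therefore
$$\lesssim_\e r^\e\,\frac{Q_1Q_2}r\,(1+ABr)\,\frac A{Q_1r}\lesssim r^\e AB(1+ABr)\lesssim r^{1+\e}A^2B,$$
where we used $Q_2\lesssim Br^2$, $A\ge1/r$ and $B\le1$. There are $O(\log^2r)$ dyadic ranges, so \eqref{joint} follows.
\end{proof}

\section{Further directions}\label{further}

The statement we would most like to have, and have not proved, is the full planar range.

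\begin{ques}\label{planarq}
Does \eqref{main} hold for $d=2$ and all $\beta\le\frac14$?
\end{ques}

Our method meets two obstacles. The auxiliary polynomial requires $\theta<1$ in \eqref{covol}. For typical $R$ we have $\omega_1\approx\omega_2$, and this condition becomes $\beta<\frac16$. Between $\frac5{33}$ and $\frac16$ the auxiliary polynomial exists, but when \eqref{dioph} fails we cannot exclude factors of weight three or more that carry many points.

Question \ref{planarq} is a Diophantine approximation problem of the kind addressed by Vojta's conjecture. A recent announcement on that conjecture is mentioned in \cite[Remark 1.1]{CXY}. Nothing in this paper depends on it.

\begin{ques}
Does Theorem \ref{highd} hold for $d=3$ and $d=4$?
\end{ques}

The proof of Lemma \ref{five} takes absolute values of the Weyl sums. For $d=4$ and $\beta=\frac13$, their typical sizes already give $r^{5/2}$ in place of the desired $r^2$. An approach along these lines would need cancellation in the integral over $t$.

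\end{document}
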